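# The binary Euclidean algorithm is Gaussian: power-saving asymptotics, local limit laws and fixed denominators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morris proved that the mean cost of the binary Euclidean algorithm on inputs bounded by $n$ is $(\mu+o(1))\log n$. We prove that it is $\mu\log n+\mathrm{const}+O(n^{-\gamma})$, with a similar expansion for every cumulant. We obtain a central limit theorem with optimal rate, and a joint local limit theorem for the numbers of subtractions, shifts and exchanges. We also remove the average over the denominator: Morris's asymptotic holds for every odd denominator, and the central limit theorem holds for almost every odd denominator. The main tool is a Dolgopyat-type estimate for Brent's transfer operator.

## 1. Introduction

### 1.1. The algorithm

Given odd integers $0<u<v$, write $v-u=2^kz$ with $z$ odd. One step of the algorithm replaces $(u,v)$ by

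- $(z,u)$ if $z<u$: a step of type $(1,k)$, called an exchange;
- $(u,z)$ if $z\ge u$: a step of type $(2,k)$.

We call $k$ the *shift* of the step. The algorithm stops when the two entries are equal. A general pair is first replaced by its odd parts, in increasing order.

A *cost* is a function $c$ from types to $\mathbb R^d$ with $|c(1,k)|+|c(2,k)|=O(k)$. The total cost $C(u,v)$ is the sum of $c$ over the steps performed. Examples are the number $S$ of subtractions, the number $T$ of divisions by $2$ (the sum of the shifts), and the number $E$ of exchanges.

Let $\Xi^{(1)},\dots,\Xi^{(4)}$ be the sets of integer pairs $0<u<v$ that are, respectively, odd and coprime, odd, coprime, and arbitrary. Let $\Xi_n^{(j)}$ be the subset with $v\le n$. Write $\mathbb P_n^{(j)}$ and $\mathbb E_n^{(j)}$ for uniform probability and expectation on it, where $n\ge3$. For odd $v\ge3$, write $\mathbb P_{[v]}^{(j)}$ and $\mathbb E_{[v]}^{(j)}$ for the uniform law on the pairs in $\Xi^{(j)}$ with second entry exactly $v$.

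### 1.2. Previous results

Brent [3] proposed a heuristic model for the algorithm. Vallée [17] proved that the means of $S,T,E$ are asymptotic to multiples of $\log n$. Maze [13] constructed Brent's invariant density $\xi$ in $L^1$.

The strongest result known to me is due to Morris [14, Theorem 2]. For nonnegative scalar costs and $j=1,\dots,4$, he proved

$$\mathbb E_n^{(j)}C=(\mu+o(1))\log n,$$

where

$$\mu=\frac4{\pi^2\xi(1)}\sum_{k\ge1}2^{-k}\left(c(2,k)\int_0^{\frac1{1+2^k}}\xi+c(1,k)\int_{\frac1{1+2^k}}^1\xi\right).\tag{1}$$

His proof also shows that the variance is $o(\log^2n)$ for $j=1,2$.

Much more is known for the classical Euclidean algorithm. Heilbronn [9] and Porter [16] treated a fixed denominator. Hensley [10] proved a Gaussian law. Baladi and Vallée [2] obtained sharp error terms using Dolgopyat's method [7].

In [15], Morris gave a qualitative proof of Hensley's theorem by the method of moments, hoping it might extend to settings where a Dolgopyat-type estimate "is unavailable or may even be impossible". The binary algorithm is one of the settings he lists. Such estimates have since been proved for random matrix products [12] and for finite overlapping systems of contractions [1]. Brent's operator, however, has infinitely many branches, which are not uniformly contracting and have unbounded distortion.

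### 1.3. New results

Unless stated otherwise, $j$ is any of $1,2,3,4$.

**Theorem 1.** For every cost $c$ there are $\gamma>0$, a ball about $0$ in $\mathbb C^d$, and holomorphic functions $U,V_1,\dots,V_4$ on that ball, vanishing at $0$, such that uniformly on the ball
$$\mathbb E_n^{(j)}e^{w\cdot C}=e^{U(w)\log n+V_j(w)}\bigl(1+O(n^{-\gamma})\bigr).$$
The gradient $\nabla U(0)$ is the vector $\mu$ in (1). The Hessian $\Gamma$ of $U$ at $0$ is positive definite if the components of $c$ are linearly independent.

For a nonzero scalar cost put $\sigma^2=U''(0)>0$. Let $\mathcal N$ be the standard normal distribution function.

**Theorem 2.** Put $\ell=\log n$. For every nonzero scalar cost:

(a) $\mathbb E_n^{(j)}C=\mu\ell+V_j'(0)+O(n^{-\gamma})$ and $\operatorname{Var}_n^{(j)}C=\sigma^2\ell+V_j''(0)+O(n^{-\gamma})$. The analogous formula holds for each higher cumulant.

(b) $\sup_x\bigl|\mathbb P_n^{(j)}(C\le\mu\ell+x\sigma\sqrt\ell)-\mathcal N(x)\bigr|\ll\ell^{-1/2}$.

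(c) For some $a>0$ and all $y\ge0$, $\ \mathbb P_n^{(j)}(|C-\mu\ell|\ge y)\ll e^{-ay^2/\ell}$.

For every cost whose values generate the group $\mathbb Z^d$:

(d) Uniformly in $z\in\mathbb Z^d$,
$$\mathbb P_n^{(j)}(C=z)=\frac{\exp\bigl(-\frac1{2\ell}(z-\mu\ell)\cdot\Gamma^{-1}(z-\mu\ell)\bigr)}{(2\pi\ell)^{d/2}\sqrt{\det\Gamma}}+O(\ell^{-(d+1)/2}).$$

Part (d) applies to each of $S,T,E$, so the rate in (b) is optimal. It also applies to the triple $(S,T,E)$.

**Theorem 3 (every odd denominator).** For every nonzero scalar cost and every odd $v\ge3$,
$$\mathbb E_{[v]}^{(j)}|C-\mu\log v|\ll\sqrt{\log v\,\log\log v}.$$
For $j=1,3$, some $a>0$ and all $y\ge0$,
$$\mathbb P_{[v]}^{(j)}(|C-\mu\log v|\ge y)\ll(\log v)^6e^{-ay^2/\log v}.$$

Some restriction on $v$ is necessary: when $v$ is a power of $2$, no exchange ever occurs.

**Theorem 4 (almost every odd denominator).** For a nonzero scalar cost put
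$$\Delta(v)=\sup_x\bigl|\mathbb P_{[v]}^{(1)}(C\le\mu\log v+x\sigma\sqrt{\log v})-\mathcal N(x)\bigr|.$$
Then $\sum_{3\le v\le n,\ v\text{ odd}}\Delta(v)=o(n)$. Equivalently, $\Delta(v)\to0$ along a set of odd integers of relative density one.

The exponent $\gamma$ comes from a compactness argument and is not explicit.

### 1.4. Method

The route from a resolvent bound to limit laws is that of Baladi–Vallée [2] and Hwang [11]. The resolvent bound itself is new. We prove it by contradiction, taking weak limits of high-frequency approximate eigenfunctions, as in semiclassical analysis (see Burq [5]). The affine structure of the steps without exchange forces these limits to vanish.

Theorem 3 cuts a run in the middle, an idea used for ordinary continued fractions [6, 9]. Theorem 4 uses a bilinear decomposition in the spirit of Bourgain–Kontorovich [4].

From [14] we use only the following part of Theorem 3(c). There is a positive real-analytic function $\xi$ on $(0,1]$ with $\int_0^1\xi=1$ and $\xi(x)=-\frac32\xi(1)\log_2x+O(1)$, such that
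$$\xi(x)=\sum_{k\ge1}\left[\frac1{(1+2^kx)^2}\,\xi\Bigl(\frac1{1+2^kx}\Bigr)+\frac1{(x+2^k)^2}\,\xi\Bigl(\frac x{x+2^k}\Bigr)\right].\tag{2}$$
In particular, $\xi(x)\asymp1+\log(1/x)$.

## 2. The transfer operator

### 2.1. Inverse steps

A step of type $b$ is undone by the matrix $M_b$, acting on column vectors:
$$M_{1,k}=\begin{pmatrix}0&1\\2^k&1\end{pmatrix},\qquad M_{2,k}=\begin{pmatrix}1&0\\1&2^k\end{pmatrix}.$$
The definition of the algorithm gives the following property.

**(T)** The pairs $M_{2,k}(1,1)$ with $k\ge1$, together with the pairs $M_b(u,v)$ with $b$ any type and $(u,v)\in\Xi^{(1)}$, list each element of $\Xi^{(1)}$ exactly once. The subscript of the matrix is the type of the first step.

A step with shift $k$ divides the product $uv$ by more than $2^k$. Hence, for some constant $K$,
$$T(u,v)\le2\log_2v,\qquad|C(u,v)|\le K\log v.\tag{3}$$

If $x=u/v$, then $M_b(u,v)$ has ratio $h_b(x)$ and second entry $vq_b(x)$, where
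$$q_{1,k}=1+2^kx,\quad h_{1,k}=\frac1{q_{1,k}},\qquad q_{2,k}=x+2^k,\quad h_{2,k}=\frac x{q_{2,k}}.$$
On $(0,1]$ we have $1\le q_b\le2^{k+1}$ and $|h_b'|=2^kq_b^{-2}$. For each $k$, the images of $h_{1,k}$ and $h_{2,k}$ partition $(0,1)$, apart from one common point.

### 2.2. Residue classes

Fix an even integer $m$ and put
$$\mathcal R=\{r\in(\mathbb Z/m)^2:\ r_1,r_2\text{ odd},\ \gcd(r_1,r_2,m)=1\}.$$
Only Theorem 4 needs $m>2$. For $m=2$, the set $\mathcal R$ is one point and can be ignored. Implied constants may depend on $c$ and $m$.

Each $M_b$ maps $\mathcal R$ into itself. We need two facts.

**(R1)** Every $r\in\mathcal R$ is the image of $(1,1)$ under a product of the $M_b$. Indeed, $r$ lifts to $\Xi^{(1)}$ by the Chinese remainder theorem, and (T) applies.

**(R2)** If $r$ is uniform on $\mathcal R$, then $M_{1,k}r$ and $M_{2,k}r$ have the same law. If also $k$ is chosen independently with probability $2^{-k}$, this law is uniform.

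The first assertion in (R2) follows by swapping $r_1$ and $r_2$. For the second, each $M_{2,k}$ permutes the primitive vectors modulo the odd part of $m$. Modulo the $2$-part, $2^kr_2$ is uniform on the even residues and independent of $r_1$.

### 2.3. Function spaces and basic estimates

Let $Y=(0,1]\times\mathcal R$. Unmarked integrals are over $Y$, with Lebesgue measure times uniform probability. Let $h_b$ act on $Y$ by $(x,r)\mapsto(h_b(x),M_br)$, and define
$$B_bf=q_b^{-2}f\circ h_b,\qquad L_{s,w}f=\sum_be^{w\cdot c(b)}q_b^{-s}f\circ h_b.$$
For $m=2$, $L_{2,0}$ is Brent's operator. Changing variables and using (R2), we obtain for $f\ge0$
$$\sum_b\int B_bf=\int f,\qquad\int B_bf\le m^22^{-k}\int f.\tag{4}$$
Put $p_b=B_b\xi/\xi$. By (2), $\sum_bp_b=1$.

Write $D=x\,\partial_x$, and for real $t$ set
$$\|f\|^2=\int\frac{|f|^2}\xi,\qquad\|f\|_t=\|f\|+\frac{\|Df\|}{1+|t|}.$$
Let $H$ be the Banach space of functions on $Y$ that are locally absolutely continuous in $x$ and have $\|f\|_0<\infty$. The norms $\|\cdot\|_t$ are equivalent, and we use the same notation for the induced operator norms. The space $H$ contains the constants, and $\int|f|\le\|f\|$.

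**Lemma 5.** There are $\rho<1$ and $\varepsilon_0>0$ such that the following hold uniformly in $t\in\mathbb R$ and $\theta\in\mathbb R^d$.

(a) $|f(x,r)|\ll x^{-2/3}(1+|t|)^{1/2}\|f\|_t$.

(b) For $|\Re s-2|+|\Re w|<\varepsilon_0$, $L_{s,w}$ is a holomorphic family of bounded operators on $H$. For complex $z,w$ with $|z|+|w|<\varepsilon_0$,
$$\|L_{2+it+z,\,i\theta+w}-L_{2+it,\,i\theta}\|_t\ll|z|+|w|.$$

(c) The operator $L=L_{2+it,i\theta}$ satisfies
$$\|Lf\|\le\|f\|,\qquad\|DLf\|\le\rho\|Df\|+(2+|t|)\|f\|.$$

*Proof.* (a) On $I=[x/2,x]$, with $r$ fixed,
$$\sup_I|f|^2\le\frac2x\int_I|f|^2+2\int_I|ff'|\ll\frac{\sup_I\xi}x\bigl(\|f\|^2+\|f\|\|Df\|\bigr).$$
Now use $\sup_I\xi\ll x^{-1/3}$.

(b) Put $g=f/\xi$. Then
$$B_bf=\xi p_b\,g\circ h_b,\qquad\xi p_b|g\circ h_b|^2=B_b(\xi|g|^2).\tag{5}$$
Since $p_b\le1$, (4) gives $\|B_bf\|\le m2^{-k/2}\|f\|$. With the unimodular factors $e_b=e^{i\theta\cdot c(b)}q_b^{-it}$, we have
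$$D(e_bB_bf)=e_b\frac{Dh_b}{h_b}B_b(Df)-(2+it)\,e_b\frac{Dq_b}{q_b}B_bf.\tag{6}$$
Both $|Dh_b/h_b|$ and $|Dq_b/q_b|$ are at most $1$. Hence $\|e_bB_b\|_t\ll2^{-k/2}$.

The perturbation multiplies this term by $a_b=e^{w\cdot c(b)}q_b^{-z}$. For small $\varepsilon_0$,
$$\sup|a_b-1|+\sup|Da_b|\ll(|z|+|w|)\,k2^{k/4}.$$
Summing over $b$ gives the estimate. It also gives locally uniform convergence of the operator series, and hence holomorphy.

(c) For any multipliers $a_b(x)$, Cauchy–Schwarz together with (4) and (5) gives
$$\Bigl\|\sum_ba_bB_bf\Bigr\|^2\le\Bigl(\sup_x\sum_bp_b|a_b|^2\Bigr)\|f\|^2.$$
In view of (6), it suffices to show that $\sup_x\sum_bp_b|Dh_b/h_b|^2<1$.

There are $1+\lfloor\log_2(1/x)\rfloor$ integers $k\ge1$ with $2^kx\le2$. For each of them,
$$h_{1,k}(x)\ge\frac13,\qquad\Bigl|\frac{Dh_{1,k}}{h_{1,k}}\Bigr|=\frac{2^kx}{1+2^kx}\le\frac23,\qquad p_{1,k}(x)\ge\frac{\inf\xi}{9\xi(x)}.$$
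Since $\xi(x)\asymp1+\log(1/x)$, there is $p_*>0$ such that
$$\sum_{k:\,2^kx\le2}p_{1,k}(x)\ge p_*\qquad(0<x\le1).\tag{7}$$
So we may take $\rho^2=1-5p_*/9$. ∎

## 3. The resolvent estimate

Put $A_k(y)=1+2^ky$. In the coordinate $y=1/x$, the branch $h_{2,k}$ becomes $A_k$.

**Lemma 6 (rigidity).** Let $(\Phi_r)_{r\in\mathcal R}$ be distributions on $(1,\infty)$, and let $\alpha_k$ be nonzero complex numbers. Suppose that
$$\Phi_r=\alpha_k\,\Phi_{M_{2,k}r}\circ A_k\qquad\text{for all }r,k.$$
Then each $\Phi_r$ is constant. If $\alpha_k=2^k$ for all $k$, then each $\Phi_r$ is zero.

*Proof.* Every element of a finite semigroup has an idempotent power. So we can choose $k\ge1$ with $2^k\equiv4^k\pmod m$. Then $M_{2,k}$ and $M_{2,2k}$ induce the same map $G$ on $\mathcal R$. Choose $l\ge1$ with $G^{2l}=G^l$. Since $\Phi_r=\alpha_k^l\,\Phi_{G^lr}\circ A_k^l$, it suffices to treat $\Psi=\Phi_r$ when $G^lr=r$.

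In that case
$$\Psi=\beta\,\Psi\circ A=\tilde\beta\,\Psi\circ\tilde A,$$
where $A=A_k^{2l}$, $\tilde A=A_{2k}^l$, $\beta=\alpha_k^{2l}$ and $\tilde\beta=\alpha_{2k}^l$. Both affine maps have slope $\lambda=4^{kl}$. Their fixed points are $-1/(2^k-1)$ and $-1/(4^k-1)$, so $A=\tilde A+a$ for some $a>0$. Therefore
$$\Psi(z+a)=(\tilde\beta/\beta)\Psi(z)\qquad\text{on }z>\tilde A(1).$$
For $n\ge1$ and $y>1$ we have $A^ny>\tilde A(1)$. Thus, on $(1,\infty)$,
$$\Psi(y+a\lambda^{-n})=\beta^n\Psi(A^ny+a)=(\tilde\beta/\beta)\Psi(y).$$

Let $n\to\infty$. Either $\Psi=0$ or $\tilde\beta=\beta$. In the second case the difference quotients of $\Psi$ with steps $a\lambda^{-n}$ vanish, so $\Psi'=0$. Finally, a constant satisfying $\Psi=\beta\Psi$ is zero when $\beta\ne1$. ∎

**Proposition 7.** Let $t_n\in\mathbb R$, let $\theta_n\to\theta$ in $\mathbb R^d$, and put $L_n=L_{2+it_n,i\theta_n}$. Suppose that
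$$\|f_n\|_{t_n}=1,\qquad\|f_n-L_nf_n\|_{t_n}\to0.$$
Then, along a subsequence, $t_n\to0$ and $f_n(x,r)\to\Phi_r\,\xi(x)$ in $L^1(Y)$. Here the $\Phi_r$ are constants, not all zero, and
$$\Phi_r=e^{i\theta\cdot c(b)}\Phi_{M_br}\qquad\text{for all }b,r.\tag{8}$$

*Proof.* **Step 1: each branch nearly preserves $f_n/\xi$.** Put $g_n=f_n/\xi$ and $e_{n,b}=e^{i\theta_n\cdot c(b)}q_b^{-it_n}$. Expanding the square and using (4) and (5),
$$\epsilon_n:=\sum_b\int\xi p_b\,|e_{n,b}\,g_n\circ h_b-g_n|^2=2\Re\int\frac{(f_n-L_nf_n)\overline{f_n}}\xi\longrightarrow0.$$

Define $\Phi_{n,r}(y)=y^{-it_n}g_n(1/y,r)$ for $y\ge1$. For fixed $b$, the weight $\xi p_b$ is bounded below. So for all $k$, $r$ and $R>1$,
$$\Phi_{n,r}(y)-e^{i\theta_n\cdot c(2,k)}\Phi_{n,M_{2,k}r}(A_ky)\to0\quad\text{in }L^2[1,R],\tag{9}$$
$$x^{-it_n}\Phi_{n,r}(1/x)-e^{i\theta_n\cdot c(1,k)}\Phi_{n,M_{1,k}r}(A_kx)\to0\quad\text{in }L^2[1/R,1].\tag{10}$$
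Since $\xi$ is smooth and positive, $\Phi_{n,r}$ and $\Phi_{n,r}'/(1+|t_n|)$ are bounded in $L^2[1,R]$.

**Step 2: the mass does not escape.** By Lemma 5(c),
$$(1-\rho)\frac{\|Df_n\|}{1+|t_n|}\le2\|f_n\|+o(1).$$
Hence $\liminf\|f_n\|>0$. By (7), (5) and (4),
$$p_*\|f_n\|^2\le\sum_k\int_{2^kx\le2}\xi p_{1,k}|g_n|^2\le2\epsilon_n+2m^2\int_{x\ge1/3}\xi|g_n|^2.$$
Thus $\liminf\sum_r\int_1^3|\Phi_{n,r}|^2>0$. Applying (9) with $k=1$ gives
$$\liminf_n\sum_r\int_3^7|\Phi_{n,r}|^2>0.\tag{11}$$

**Step 3: $t_n$ is bounded.** Suppose instead that $|t_n|\to\infty$ along a subsequence. For a function $F$ of one variable put
$$J_n[F]=\Im(\overline FF')/t_n.$$

We use the following observation. Suppose $F_n$, $G_n$, $F_n'/t_n$ and $G_n'/t_n$ are locally bounded in $L^2$, and $F_n-G_n\to0$ locally in $L^2$. Then $|F_n|^2-|G_n|^2$ and $J_n[F_n]-J_n[G_n]$ tend to zero as distributions. The first claim is clear. For the second, integrate by parts against a test function $\phi$:
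$$\int\phi\,\frac{\overline{F_n}F_n'-\overline{G_n}G_n'}{t_n}=\int\phi\,\overline{(F_n-G_n)}\,\frac{F_n'}{t_n}-\int\frac{(\phi\overline{G_n})'}{t_n}(F_n-G_n)\longrightarrow0.$$

The functions $|\Phi_{n,r}|^2$ and $J_n[\Phi_{n,r}]$ are locally bounded in $L^1$. Pass to a subsequence along which they converge to distributions $\nu_r$ and $J_r$ on $(1,\infty)$. The observation and (9) give
$$\nu_r=\nu_{M_{2,k}r}\circ A_k,\qquad J_r=2^kJ_{M_{2,k}r}\circ A_k.$$
By Lemma 6, each $\nu_r$ is constant and each $J_r$ is zero.

Now apply the observation to (10) with $k=1$, on the interval $(0,1)$. For the second function in (10), $J_n[\cdot]$ tends to $2J_{M_{1,1}r}\circ A_1=0$. For the first,
$$J_n\bigl[x^{-it_n}\Phi_{n,r}(1/x)\bigr]=-\frac{|\Phi_{n,r}(1/x)|^2}x-\frac{J_n[\Phi_{n,r}](1/x)}{x^2}\longrightarrow-\frac{\nu_r}x.$$
Hence every $\nu_r$ is zero, contradicting (11).

**Step 4: the limit.** We may now assume $t_n\to t$. By Rellich's theorem and a diagonal argument, we may also assume $\Phi_{n,r}\to\Phi_r$ in $L^2[1,R]$ for every $R$. By (9) and Lemma 6, the $\Phi_r$ are constants. By (11), they are not all zero.

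The limit of (10) shows that $x^{-it}\Phi_r$ is constant in $x$, so $t=0$. The limits of (9) and (10) are then (8). Finally, $f_n\to\Phi_r\xi$ in $L^1$ away from $x=0$, while
$$\int_{x<\varepsilon}|f_n|\le\Bigl(\int_0^\varepsilon\xi\Bigr)^{1/2}$$
uniformly in $n$. This gives convergence in $L^1(Y)$. ∎

**Corollary 8.** In (i) and (ii), the inverses exist.

(i) For each $\eta>0$, $\ \sup_{|t|\ge\eta}\|(1-L_{2+it,0})^{-1}\|_t<\infty$.

(ii) Let $m=2$. Let $\Theta\subset\mathbb R^d$ be compact, and suppose that each $\theta\in\Theta$ has $\theta\cdot c(b)\notin2\pi\mathbb Z$ for some $b$. Then
$$\sup_{t\in\mathbb R,\ \theta\in\Theta}\|(1-L_{2+it,i\theta})^{-1}\|_t<\infty.$$

(iii) The number $1$ is an isolated, algebraically simple eigenvalue of $L_{2,0}$ on $H$, with spectral projection $f\mapsto\xi\int f$.

*Proof.* By Lemma 5(c), each $L_{2+it,i\theta}$ has bounded powers, so its spectral radius is at most $1$. If $1$ lies in its spectrum, then $1$ is a boundary point of the spectrum and hence an approximate eigenvalue. The same holds on any closed invariant subspace.

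A failure of (i) or (ii) therefore produces a sequence as in Proposition 7. In case (i) this contradicts $t_n\to0$. In case (ii) it contradicts (8).

For (iii), write $L=L_{2,0}$. By (4), the subspace $H_0=\{f\in H:\int f=0\}$ is invariant. When $\theta=0$, (8) and (R1) show that all the $\Phi_r$ are equal, so $\lim\int f_n\ne0$. Hence $1-L$ is invertible on $H_0$.

The function $f_*=\mathbf 1+(1-L)|_{H_0}^{-1}(L\mathbf 1-\mathbf 1)$ is fixed by $L$ and has integral $1$. Applying Proposition 7 to a constant sequence gives $f_*=\xi$. Thus $H=\mathbb C\xi\oplus H_0$, which proves (iii). ∎

## 4. Proof of Theorem 1

### 4.1. Dirichlet series

For $f\in H$ put
$$Z(s,w;f)=\sum_{(u,v)\in\Xi^{(1)}}\frac{e^{w\cdot C(u,v)}}{v^s}\,f\bigl(u/v,\ (u,v)\bmod m\bigr).$$
By (3) and Lemma 5(a), this converges absolutely for $\Re s>2+K|\Re w|$.

Let $\mathcal E_{s,w}f$ be the part of the sum coming from the pairs $(1,1+2^k)$. On the domain of Lemma 5(b), this is a holomorphic family of functionals. Writing $t=\Im s$, Lemma 5(a) gives
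$$|\mathcal E_{s,w}f|\ll(1+|t|)^{1/2}\|f\|_t.$$
Where both conditions on $(s,w)$ hold, (T) gives $Z(s,w;f)=\mathcal E_{s,w}f+Z(s,w;L_{s,w}f)$. Hence
$$Z(s,w;f)=\mathcal E_{s,w}(1-L_{s,w})^{-1}f\tag{12}$$
there, whenever the inverse exists.

Let $Z_j(s,w)=\sum_{\Xi^{(j)}}e^{w\cdot C}v^{-s}$, and take $m=2$. The cost is unchanged when both entries are multiplied by the same integer. A coprime pair with odd parts $u<v$ is either $\{u,2^lv\}$ with $l\ge1$, or $\{2^lu,v\}$ with $l\ge0$. The remaining coprime pairs are $\{1,2^l\}$, which have cost zero. Therefore
$$Z_1=Z(s,w;\mathbf 1),\qquad Z_2=(1-2^{-s})\zeta(s)Z_1,$$
$$Z_3=Z(s,w;\phi_s)+\frac1{2^s-1},\qquad Z_4=\zeta(s)Z_3,$$
where
$$\phi_s(x)=\frac1{2^s-1}+\sum_{l\ge0}\max(1,2^lx)^{-s}.$$
Since $1/\xi$ is bounded, the $l$-th summand has $\|\cdot\|_t$-norm $O(2^{-l/2})$ for $1<\Re s<3$. So $s\mapsto\phi_s\in H$ is holomorphic there, and $\|\phi_s\|_t\ll1$.

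### 4.2. Meromorphic continuation

We apply analytic perturbation theory [8, Chapter VII] to Corollary 8(iii). Near $(2,0)$, the operator $L_{s,w}$ has a holomorphic simple eigenvalue $\lambda(s,w)$ with holomorphic projection $\Pi_{s,w}$, and
$$(1-L_{s,w})^{-1}=\frac{\Pi_{s,w}}{1-\lambda(s,w)}+\text{a holomorphic term}.\tag{13}$$
The germ of $\lambda$ does not depend on $m$, because the functions independent of $r$ form an invariant subspace.

Differentiating the eigenvalue equation and integrating gives
$$-\partial_s\lambda(2,0)=\chi:=\sum_b\int(\log q_b)B_b\xi>0,\qquad\nabla_w\lambda(2,0)=\sum_bc(b)\int B_b\xi.$$
By the implicit function theorem, near $(2,0)$ the function $1-\lambda(s,w)$ equals $s-2-U(w)$ times a nonvanishing holomorphic function. Here $U$ is holomorphic, $U(0)=0$, and
$$\nabla U(0)=\chi^{-1}\sum_bc(b)\int B_b\xi.\tag{14}$$

Choose $\eta>0$ so that these statements hold for $|s-2|\le2\eta$ and small $w$. By Corollary 8(i), Lemma 5(b) and a Neumann series, there is $0<\delta<\min(\eta/2,1/2)$ such that $\|(1-L_{s,w})^{-1}\|_t$ is bounded on
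$$|t|\ge\eta,\qquad|\Re s-2|\le2\delta,\qquad|w|\le\delta.$$
Restrict $w$ to a small ball on which also $K|w|\le\delta/8$ and $|U(w)|\le\delta/8$.

By (12) and (13), each $Z_j(\cdot,w)$ now satisfies the hypotheses of the next lemma, uniformly in $w$, with $s_0=2+U(w)$.

**Lemma 9.** Let $0<\delta<1$ and $Z(s)=\sum a_vv^{-s}$, with $|a_v|\le v^{1+\delta/8}$. Suppose $Z$ continues meromorphically to a neighbourhood of the strip $|\Re s-2|\le\delta$. Suppose its only possible pole there is simple, at a point $s_0$ with $|s_0-2|\le\delta/8$, and has residue $R$. If $|Z(s)|\le A(1+|t|)^{1/2}$ in the strip for $|s-2|\ge\delta$, then
$$\sum_{v\le n}a_v=\frac{Rn^{s_0}}{s_0}+O_{A,\delta}(n^{2-3\delta/8}).$$

*Proof.* Cauchy's formula gives $R\ll A$. Put $F(x)=\sum_{v\le x}a_v$. Apply Perron's formula and move the contour to $\Re s=2-\delta$:
$$\int_0^xF=\frac1{2\pi i}\int_{\Re s=2+\delta}\frac{Z(s)x^{s+1}}{s(s+1)}\,ds=\frac{Rx^{s_0+1}}{s_0(s_0+1)}+O(x^{3-\delta}).$$
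The integrals on both lines converge absolutely. For $1\le h\le n$ it follows that
$$F(n)=\frac1h\int_n^{n+h}F+O(hn^{1+\delta/8})=\frac{Rn^{s_0}}{s_0}+O\Bigl(hn^{1+\delta/8}+\frac{n^{3-\delta}}h\Bigr).$$
Take $h=n^{1-\delta/2}$. ∎

The residue $R_j(w)$ of $Z_j$ is holomorphic in $w$. Equation (2) at $x=1$ gives $\mathcal E_{2,0}\xi=\xi(1)/2$. Hence
$$\operatorname*{Res}_{s=2}Z(s,0;f)=\frac{\xi(1)}{2\chi}\int f,\tag{15}$$
and in particular $R_j(0)>0$. Shrink the ball so that $R_j$ is bounded away from zero. Dividing the conclusion of Lemma 9 by its value at $w=0$ gives the expansion in Theorem 1, with
$$\gamma=\frac\delta4,\qquad e^{V_j(w)}=\frac{2R_j(w)}{(2+U(w))R_j(0)}.$$

As in [14, 17], a count identifies $\chi$. We have $\#\Xi_n^{(2)}\sim n^2/8$, while (15) gives $R_2(0)=\pi^2\xi(1)/(16\chi)$. So $\chi=\pi^2\xi(1)/4$, and (14) becomes (1).

For any even $m$ and odd residue $a$, the same argument applies to $f=\mathbf 1_{\{r_2=a\}}$, which has positive integral. This proves the following supplement.

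**(AP)** The expansion of Theorem 1 also holds for the uniform law on $\{(u,v)\in\Xi_n^{(1)}:v\equiv a\bmod m\}$, for large $n$. The function $U$ is the same. The ball, $\gamma$ and $V$ may depend on $a$ and $m$.

### 4.3. Positivity of the variance

By considering real linear combinations of the components of $c$, it suffices to prove $U''(0)>0$ for a nonzero scalar cost. Take $m=2$.

Let $f_w$ be the fixed point of $L_{2+U(w),w}$ with $\int f_w=1$. Put
$$g=\xi^{-1}\partial_wf_w|_{w=0},\qquad\psi_b=c(b)-\mu\log q_b.$$
Differentiating the fixed-point equation once gives
$$g=\sum_bp_b(\psi_b+g\circ h_b).$$
This equation has a unique solution with $\xi g\in H_0$, so $g$ is real. Differentiating twice and integrating gives
$$\chi U''(0)=\sum_b\int\xi p_b(\psi_b^2+2\psi_b\,g\circ h_b).$$
By (4) and (5), $\sum_b\int\xi p_b(g\circ h_b)^2=\int\xi g^2$. Combining these three identities,
$$\chi U''(0)=\sum_b\int\xi p_b\,(\psi_b+g\circ h_b-g)^2.$$

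Suppose this vanishes, and put $\Phi(y)=g(1/y)-\mu\log y$. Then for $y>1$ and $0<x<1$,
$$\Phi(y)=c(2,k)+\Phi(A_ky),\qquad\Phi(1/x)-\mu\log x=c(1,k)+\Phi(A_kx).$$
The first identity gives $\Phi'=2^k\Phi'\circ A_k$. By Lemma 6, $\Phi'=0$, so every $c(2,k)$ is zero. The second identity then gives $\mu=0$ and $c(1,k)=0$. This contradicts $c\ne0$ and completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

For large $n$, Theorem 1 gives
$$\log\mathbb E_n^{(j)}e^{w\cdot C}=\ell U(w)+V_j(w)+O(n^{-\gamma}).$$
The error is holomorphic and vanishes at $0$. Cauchy's estimates give (a).

For small real $w$ we obtain $\mathbb E_n^{(j)}e^{w(C-\mu\ell)}\ll e^{Aw^2\ell}$, with $A$ a constant. By (3), only $y\le(K+|\mu|)\ell$ matters in (c). Markov's inequality with $w=\pm\varepsilon y/\ell$, for a small fixed $\varepsilon$, proves (c).

Under the hypotheses of (b) or (d), $\Gamma$ is positive definite. Taylor expansion then gives, for a small fixed $\varepsilon$ and real $|\theta|\le\varepsilon$,
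$$\Bigl|\mathbb E_n^{(j)}e^{i\theta\cdot(C-\mu\ell)}-e^{-\ell\theta\cdot\Gamma\theta/2}\Bigr|\ll(|\theta|+\ell|\theta|^3)\,e^{-\ell\theta\cdot\Gamma\theta/4}.\tag{16}$$
For $d=1$, Esseen's smoothing inequality bounds the distance in (b) by a constant times
$$\ell^{-1/2}+\int_{-\varepsilon}^\varepsilon(1+\ell\theta^2)e^{-\ell\sigma^2\theta^2/4}\,d\theta\ll\ell^{-1/2}.$$

For (d), use Fourier inversion:
$$\mathbb P_n^{(j)}(C=z)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}e^{-i\theta\cdot z}\,\mathbb E_n^{(j)}e^{i\theta\cdot C}\,d\theta.$$
By (16), the region $|\theta|<\varepsilon$ contributes the stated Gaussian term with error $O(\ell^{-(d+1)/2})$.

The remaining region $\Theta$ satisfies the hypothesis of Corollary 8(ii), because the values of $c$ generate $\mathbb Z^d$. Lemma 5(b) extends that resolvent bound to a strip about $\Re s=2$. By (12) and Lemma 9 with $R=0$, we get $\mathbb E_n^{(j)}e^{i\theta\cdot C}=O(n^{-\gamma'})$ uniformly on $\Theta$, for some $\gamma'>0$. This proves (d). ∎

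## 6. Every odd denominator

### 6.1. Words

For a word $\omega=(b_1,\dots,b_l)$ of types, put $M_\omega=M_{b_1}\cdots M_{b_l}$. Let $(P_\omega,Q_\omega)$ be its bottom row, and put $N_\omega=P_\omega+Q_\omega$. The empty word has bottom row $(0,1)$. If a run on $(u,v)$ performs the steps $\omega$ and reaches $(u',v')$, then
$$(u,v)=M_\omega(u',v'),\qquad v=P_\omega u'+Q_\omega v'.\tag{17}$$

For nonempty $\omega$, the pair $M_\omega(1,1)=(u_\omega,N_\omega)$ lies in $\Xi^{(1)}$. Its run is $\omega$, except that a final letter $(1,k)$ is replaced by $(2,k)$. Thus the map $\omega\mapsto(u_\omega,N_\omega)$ is two-to-one.

For an integer $\kappa\ge1$ put $\Lambda=1+2^\kappa$. For $X>1$, let $\mathcal S(X,\kappa)$ be the set of words $\omega$ such that

- all shifts in $\omega$ are at most $\kappa$;
- $N_\omega\ge X$, while every proper prefix has $N<X$.

**Lemma 10.**

(a) The entries of each bottom row $(P,Q)$ are coprime. At most $O(\log(P+Q))$ nonempty words have that bottom row.

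(b) Every $\omega\in\mathcal S(X,\kappa)$ satisfies $X\le N_\omega\le\Lambda X$ and $N_\omega\le\Lambda Q_\omega$. Also $\#\mathcal S(X,\kappa)\le(\Lambda X)^2$.

*Proof.* (a) Let $(\alpha,\beta)$ be the top row, $N=P+Q$, and $T$ the sum of the shifts. Then
$$\pm2^T=\det M_\omega=\alpha Q-\beta P=u_\omega Q-\beta N.$$
Since $N$ is odd, $Q$ is invertible modulo $N$, so $\gcd(P,Q)=1$. The sign and $T$ determine $u_\omega\in(0,N)$. By (3), $T\le2\log_2N$. Each $u_\omega$ corresponds to at most two words.

(b) Appending a letter replaces $(P,Q)$ by $(2^kQ,P+Q)$ or $(P+Q,2^kQ)$. For $1\le k\le\kappa$, this preserves the inequality $P\le2^\kappa Q$ and multiplies $N$ by at most $\Lambda$. The bound on the cardinality follows from the two-to-one map above. ∎

### 6.2. Proof of Theorem 3

Put $\ell=\log v$. We first show that, for some $a>0$,
$$\#\{u:(u,v)\in\Xi^{(1)},\ |C(u,v)-\mu\ell|\ge y\}\ll v\ell^4e^{-ay^2/\ell}.\tag{18}$$
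We may assume that $v$ is large and $\sqrt\ell\le y\le(K+|\mu|)\ell$. Let $\kappa=\lceil\varepsilon y^2/\ell\rceil$, where $\varepsilon>0$ is a small constant. Then $\kappa\ll\varepsilon y+1$, and we may assume $\Lambda<\sqrt v$.

**Runs with a large shift.** Suppose that after an initial word $\omega$, possibly empty, the run reaches $(u',v')$ and then makes a step with shift $k$. Write $v'=u'+2^kz$. By (17),
$$v=N_\omega u'+2^kQ_\omega z.$$
By Lemma 10(a), the positive quadruple $(N_\omega,u',Q_\omega,z)$ determines $u$ up to $O(\ell)$ choices.

Let $\tau$ be the divisor function. By Cauchy–Schwarz and the bound $\sum_{h\le x}\tau(h)^2\ll x\log^3(2x)$, the number of quadruples is at most
$$\sum_{1\le h<v/2^k}\tau(h)\,\tau(v-2^kh)\ll2^{-k/2}v\ell^3.$$
So only $O(2^{-\kappa/2}v\ell^4)$ values of $u$ have a shift exceeding $\kappa$. This is acceptable in (18).

**The other runs.** The full run has $N=v$, so it has a prefix $\omega\in\mathcal S(\sqrt v,\kappa)$. Let $(u',v')$ be the pair reached after $\omega$. By (17), we have $N_\omega u'\le v\le N_\omega v'$ and $Q_\omega v'\le v$. Lemma 10(b) then gives
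$$u'\le\sqrt v\le\Lambda Q_\omega,\qquad1<\sqrt v/\Lambda\le v'\le\Lambda\sqrt v.$$
Thus both $(u_\omega,N_\omega)$ and $(u',v')$ lie in $\Xi_n^{(1)}$, where $n=\lfloor\Lambda\sqrt v\rfloor\le v$. Moreover,
$$C(u,v)-\mu\ell=\bigl(C(u_\omega,N_\omega)-\mu\log n\bigr)+\bigl(C(u',v')-\mu\log n\bigr)+O(\kappa).$$

For small $\varepsilon$ and large $v$, the last term is at most $y/2$ in absolute value. So if $|C(u,v)-\mu\ell|\ge y$, one of the two pairs is *bad*, meaning that its cost differs from $\mu\log n$ by at least $y/4$. By Theorem 2(c), there are
$$O(\Lambda^2ve^{-a'y^2/\ell})$$
bad pairs in $\Xi_n^{(1)}$, where $a'>0$ does not depend on $\varepsilon$. Each bad pair arises from few values of $u$:

- Given $(u_\omega,N_\omega)$, there are at most two choices of $\omega$. Equation (17) determines $u'$ modulo $Q_\omega$, and $u'\le\Lambda Q_\omega$. Once $u'$ is chosen, $v'$ is determined. This gives $O(\Lambda)$ values of $u$.
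- Given $(u',v')$, equation (17) determines $P_\omega$ modulo $v'$, and $P_\omega\le\Lambda\sqrt v\le\Lambda^2v'$. Once $P_\omega$ is chosen, $Q_\omega$ is determined. By Lemma 10(a), this gives $O(\Lambda^2\ell)$ values of $u$.

The total is $O(\Lambda^4\ell ve^{-a'y^2/\ell})$. Since $\Lambda^4\ll2^{4\varepsilon y^2/\ell}$, a small enough $\varepsilon$ proves (18).

**Conclusion.** For $j=1$ there are $\varphi(v)/2\gg v/\ell$ numerators. For $j=3$ there are $\varphi(v)$ numerators, and $O(\ell)$ of them share any given odd part. So (18) gives the stated tail bound in both cases. Taking $y$ to be a large multiple of $\sqrt{\ell\log\ell}$ and using (3) gives the bound on the expectation for $j=1,3$.

For $j=2,4$, condition on $\gcd(u,v)$. The reduced pair then has law $\mathbb P_{[v_0]}^{(1)}$ or $\mathbb P_{[v_0]}^{(3)}$ respectively, where $v_0=v/\gcd(u,v)$. Changing the centring from $\mu\log v_0$ to $\mu\log v$ costs at most $|\mu|$ times
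$$\mathbb E_{[v]}^{(j)}\log\gcd(u,v)\le\sum_{p^l\mid v}\frac{\log p}{p^l}\le\sum_{p^l\le\ell}\frac{\log p}{p^l}+\frac{\log v}\ell\ll1+\log\ell,$$
where the sums run over prime powers. This proves Theorem 3. ∎

## 7. Almost every odd denominator

We now prove Theorem 4. Fix $\theta\in\mathbb R$. For $(u,v)\in\Xi^{(1)}$ put
$$F_n(u,v)=\exp\Bigl(i\theta\,\frac{C(u,v)-\mu\log n}{\sqrt{\log n}}\Bigr)-e^{-\sigma^2\theta^2/2}.$$
For each integer $v$ put
$$G_n(v)=\frac1n\sum_{u:\,(u,v)\in\Xi_n^{(1)}}F_n(u,v).$$
Then $|G_n|\le1$, and $G_n$ is supported on the odd integers in $[3,n]$. The main task is to prove
$$\frac1n\sum_v|G_n(v)|^2=\frac1{n^2}\sum_{(u,v)\in\Xi_n^{(1)}}F_n(u,v)\overline{G_n(v)}\longrightarrow0.\tag{19}$$

**Step 1: progressions.** For fixed $x>0$ and any fixed residue class $a\bmod m$,
$$\sum_{v\le xn,\ v\equiv a\ (m)}G_n(v)=o(n).\tag{20}$$
Indeed, we may assume that $x\le1$, that $m$ is even, and that $a$ is odd. Then (20) follows from (AP), with $\lfloor xn\rfloor$ in place of $n$ and $w=i\theta/\sqrt{\log n}$.

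**Step 2: two linear forms.** For fixed nonproportional pairs $(P,Q)$ and $(P',Q')$ of positive integers,
$$\sum_{0<u<v}G_n(Pu+Qv)\,\overline{G_n(P'u+Q'v)}=o(n^2),\tag{21}$$
where the sum runs over all integer pairs.

To see this, use the values of the two forms as new variables. They range over a lattice that is a finite union of cosets of $m\mathbb Z^2$, with $m=|PQ'-P'Q|$. Because of the support of $G_n$, the region of summation is the $n$-fold dilate of a fixed bounded polygon.

Approximate the polygon from inside by finitely many disjoint axis-parallel rectangles, omitting area at most $\varepsilon$. On each dilated rectangle and each coset the sum factors, and it is $o(n^2)$ by (20). The omitted part contributes at most $(\varepsilon+o(1))n^2$. This proves (21).

**Step 3: removing the first steps of a run.** Fix $\kappa$, and put $X=\Lambda^4$ and $\mathcal S=\mathcal S(X,\kappa)$. In Steps 3 and 4, the $o(\cdot)$ terms may depend on $\kappa$, but implied constants do not.

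Call a pair in $\Xi_n^{(1)}$ *regular* if it equals $M_\omega(u',v')$ with $\omega\in\mathcal S$ and $(u',v')\in\Xi^{(1)}$. This representation is unique, since no word of $\mathcal S$ is a proper prefix of another.

By (3), a word with $N<X$ has length at most $2\log_2X$. So a nonregular pair with $v>\Lambda X$ has a shift exceeding $\kappa$ among its first $1+2\log_2X=O(\kappa)$ steps.

Fix the position of the first such shift, and fix the preceding word, for which there are finitely many choices. Let $(P,Q)$ be the bottom row of that word. The pairs in $\Xi_n^{(2)}$ whose runs start with this word and continue correspond to the odd pairs in the triangle
$$0<u'<v',\qquad Pu'+Qv'\le n.$$
A proportion $2^{-\kappa}+o(1)$ of these satisfy $2^{\kappa+1}\mid v'-u'$. Different words of the same length give disjoint sets of pairs. Hence there are $O(\kappa2^{-\kappa}n^2)+o(n^2)$ nonregular pairs.

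Since $\mathcal S$ is finite, $F_n(M_\omega(u',v'))=F_n(u',v')+o(1)$ uniformly in $\omega\in\mathcal S$ and $(u',v')\in\Xi^{(1)}$. The regular pairs therefore contribute $I_n+o(n^2)$ to the second sum in (19), where
$$I_n=\sum_{(u',v')\in\Xi^{(1)}}F_n(u',v')\sum_{\omega\in\mathcal S}\overline{G_n(P_\omega u'+Q_\omega v')}.$$

**Step 4: Cauchy–Schwarz.** Since $Q_\omega\ge X/\Lambda$, only pairs with $v'\le\Lambda n/X$ contribute to $I_n$. Hence
$$|I_n|^2\ll\Bigl(\frac{\Lambda n}X\Bigr)^2\sum_{0<u'<v'}\Bigl|\sum_{\omega\in\mathcal S}G_n(P_\omega u'+Q_\omega v')\Bigr|^2.$$

Expand the square. Distinct bottom rows are nonproportional, because they are primitive and positive. By (21), pairs of words with distinct bottom rows contribute $o(n^2)$ to the sum.

By Lemma 10, there are $O((\Lambda X)^2\log(\Lambda X))$ pairs of words with equal bottom rows. Each contributes at most $(\Lambda n/X)^2$. Therefore
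$$\limsup_n\frac{|I_n|^2}{n^4}\ll\frac{\Lambda^6\log(\Lambda X)}{X^2}\ll\kappa4^{-\kappa}.$$
Together with Step 3, this shows that the upper limit of the expression in (19) is $O(\kappa2^{-\kappa})$. Since $\kappa$ is arbitrary, (19) follows.

**Step 5: distribution functions.** For odd $3\le v\le n$, let $\psi_{v,n}$ be the characteristic function of $(C-\mu\log n)/\sqrt{\log n}$ under $\mathbb P_{[v]}^{(1)}$. Then
$$G_n(v)=\frac{\varphi(v)}{2n}\bigl(\psi_{v,n}(\theta)-e^{-\sigma^2\theta^2/2}\bigr).$$
Since $\sum_{v\le n}v/\varphi(v)\ll n$, only $O(\sqrt\varepsilon\,n)$ integers $v\le n$ have $\varphi(v)<\varepsilon n$. So (19) implies that the mean of $|\psi_{v,n}(\theta)-e^{-\sigma^2\theta^2/2}|$ over odd $v$ tends to zero, for each $\theta$. By dominated convergence,
$$\frac1n\sum_{\substack{3\le v\le n\\v\text{ odd}}}\int_{\mathbb R}\bigl|\psi_{v,n}(\theta)-e^{-\sigma^2\theta^2/2}\bigr|\,e^{-\theta^2}d\theta\longrightarrow0.$$

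Convergence of characteristic functions to the Gaussian one in this weighted $L^1$ norm implies weak convergence. Since the limit law is continuous, it also implies uniform convergence of the distribution functions. Hence, for each $\varepsilon>0$, all but $o(n)$ odd $v\le n$ have a distribution function uniformly within $\varepsilon$ of the Gaussian one.

Finally, for $n/\log n\le v\le n$ we have $\log v=\log n+O(\log\log n)$. Replacing $\log n$ by $\log v$ in the normalisation therefore changes this uniform distance by $o(1)$. This proves Theorem 4. ∎
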